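# Pólya trees in linear time: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stufler proved that a uniformly random Pólya tree with exactly $n$ vertices can be generated in expected time $O(n)$. We give a simpler algorithm with a short, elementary analysis. It needs no preprocessing, evaluates no generating function and never computes Otter's constant. The proof uses no asymptotic enumeration and no limit theorem.

## 1. Introduction

A *Pólya tree* is a finite rooted tree considered up to isomorphism. We use the computational model of Stufler [17], a real RAM in which the following have unit cost:

- arithmetic, comparisons, $\exp$ and $\log$;
- drawing a uniform real in $[0,1]$, a uniform integer from an interval, a Poisson(1) variable, or a geometric variable with fixed parameter.

**Theorem** (Stufler [17]). *There is an algorithm that, given $n\ge1$, outputs an exactly uniform Pólya tree with $n$ vertices in expected time $O(n)$.*

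### Previous work

The recursive method of Nijenhuis and Wilf [13] needs superlinear preprocessing. Boltzmann samplers [5, 6] take quadratic expected time to reach an exact size by rejection. Bartholdi and Diaconis [4] gave a Markov chain whose stationary distribution is uniform.

The *leap generator* of Fusy and Pivoteau [10] draws independent small forests until the target size is reached, and attaches them to a uniform labelled tree. It runs in linear time, but its output is at total variation distance of order $n^{-1/2}$ from uniform. They reduce this to $O(n^{-r})$ for any fixed $r$.

To my knowledge, the only available proof of the theorem is that of [17]. (It announces related work of Fusy and Panagiotou, which I have not seen.) Building on Sportiello [16], it samples a bridge from a mixture of two exponentially tilted laws, maximises a two-parameter rejection weight, and applies the cycle lemma. The analysis uses a local limit theorem and Otter's asymptotic formula. The subroutines need approximation schemes for several generating functions and for Otter's constant $\rho\approx0.3383$.

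### What is new

We give a new algorithm and a proof that needs none of those tools. It rests on two observations.

1. **The leap generator can be made exact.** It suffices to size-bias the first forest and, after the $k$th forest, to continue only with probability $(1+1/k)^k/e$. Most attempts then fail, but they fail early. On average the main loop requests at most $8n$ forests in total.

2. **The forest sampler can supply its own critical parameter.** We propose pieces of a forest at the explicit parameter $1/e$ and thin them down to the parameter $\rho$. This requires a coin of bias $e\rho$. That number is exactly the probability that the forest is empty, so the sampler tosses the coin by calling itself.

The other ingredients are known. The decomposition in Section 2 underlies [10, 14], and we include its proof. Stopping attempts early is *anticipated rejection*, due to Barcucci, Pinzani and Sprugnoli [3] and used for trees in [2]. Size-biasing is a form of pointing, as in [5]. Poisson thinning is used for Boltzmann sampling in [15, 17]. Recursively generated coins and subcritical recursions are familiar from exact simulation [1, 7, 8, 11].

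Throughout, every subroutine call uses fresh randomness.

## 2. Pólya trees from labelled trees

From now on, *tree* without qualification means Pólya tree. A *forest* $F$ is a finite multiset of trees, and $|F|$ is its number of vertices. We write disjoint union as a product. Forests are thus monomials in commuting indeterminates, one for each tree, and the empty forest is $1$.

A *bundle* is a forest $S^i$ consisting of $i\ge2$ copies of a single tree $S$. Define formal series $A$ and $B$, and weights $w(F)\ge0$, by

$$
A=\sum_S S,\qquad B=\sum_S\sum_{i\ge2}\frac{S^i}{i},\qquad \exp B=\sum_F w(F)\,F. \tag{1}
$$

There are finitely many forests of each size, so no question of convergence arises.

Let $\mathcal C_k$ be the set of rooted labelled trees on $\{1,\dots,k\}$. For $\tau\in\mathcal C_k$ and forests $F_1,\dots,F_k$, form the tree $\tau[F_1,\dots,F_k]$ by joining each vertex $j$ of $\tau$ to the roots of $F_j$ and forgetting the labels. It has $\sum_j(1+|F_j|)$ vertices.

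**Lemma 1.** *For every tree $T$,*

$$
\sum_{k\ge1}\ \sum_{\substack{\tau\in\mathcal C_k,\ F_1,\dots,F_k\\ \tau[F_1,\dots,F_k]=T}}\frac{w(F_1)\cdots w(F_k)}{k!}=1 .
$$

*Proof.* Call the left side $\ell(T)$ and put $L=\sum_T\ell(T)\,T$. Let $R(F)$ be the tree obtained by joining a new root to the roots of $F$, and extend $R$ linearly to series. Since $\sum_F F=\prod_S(1-S)^{-1}=\exp(A+B)$, we have

$$A=R(\exp B\cdot\exp A).$$

To build a member of $\mathcal C_k$ whose root has $r$ children, choose an ordered list of $r$ rooted labelled trees with sizes $k_1+\dots+k_r=k-1$. Then distribute the labels in one of $k!/(k_1!\cdots k_r!)$ ways. Each result arises $r!$ times. The forest attached to the root contributes the factor $\exp B$, so

$$L=R\Big(\exp B\cdot\sum_{r\ge0}\frac{L^r}{r!}\Big)=R(\exp B\cdot\exp L).$$

Thus $A$ and $L$ satisfy the same equation. It determines the terms of each size from the terms of smaller size, so $L=A$. ∎

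We also use the classical facts that $|\mathcal C_k|=k^{k-1}$ and that a uniform member of $\mathcal C_k$ can be drawn in time $O(k)$. For $k\ge 2$, both follow from the Foata–Fuchs bijection [9, 12] from words $v_1\cdots v_{k-1}$ over $\{1,\dots,k\}$ to $\mathcal C_k$. The root is $v_1$. For $j=1,\dots,k-1$, give $v_j$ the child $v_{j+1}$ if $j<k-1$ and $v_{j+1}\notin\{v_1,\dots,v_j\}$. Otherwise give it, as a child, the smallest unused label absent from the word.

## 3. Sampling the forests

### Proposing a bundle

Encode a plane tree by an opening parenthesis, the codes of the root's subtrees in order, and a closing parenthesis. Call it *sorted* if, at every vertex, the codes of the children's subtrees are in nondecreasing lexicographic order. By induction, every tree has exactly one sorted plane representative. For a plane tree with $d$ vertices, sortedness can be checked directly in time $O(d^2)$.

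> **Propose.** Draw a Galton–Watson plane tree $S$ in which each vertex has $j\ge0$ children with probability $\frac23\,3^{-j}$, and let $d=|S|$. Draw $i\ge2$ with probability $2^{1-i}$. If $S$ is sorted, return the bundle $S^i$ with probability
> $$\alpha(i,d)=\frac d6\,2^i\Big(\frac92\Big)^{d}e^{-id}.$$
> In all other cases, fail.

**Lemma 2.** *Propose has finite expected running time and returns each bundle $S^i$ with probability $|S|\,e^{-i|S|}$. Its total success probability $\gamma$ is less than $1/2$.*

*Proof.* The number $\alpha(i,d)$ decreases in $i$. Also $\alpha(2,d)=\frac23\,d\,x^d$ with $x=9/(2e^2)\in(\frac12,\frac23)$, which is largest at $d=2$. Hence

$$\alpha(i,d)\le\alpha(2,2)=27/e^4<1/2 .$$

So $\alpha(i,d)$ is a valid probability, and $\gamma<1/2$.

The Galton–Watson tree has mean offspring $1/2$, so it is almost surely finite. It equals a given plane tree with $d$ vertices with probability $(2/3)^d\,3^{-(d-1)}=3(2/9)^d$. Multiplying by $2^{1-i}\alpha(i,d)$ gives $de^{-id}$, as claimed.

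There are at most $4^d$ codes of length $2d$, so $\mathbb P(|S|=d)\le3(8/9)^d$. The running time, including writing out the bundle, is $O(d^2+id)$ and therefore has finite mean. ∎

### A sampler that tunes itself

The first two of the following routines call each other.

> **Test$(b)$.** Call Forest $|b|$ times. The bundle $b$ *passes* if all these calls return the empty forest.

> **Forest.** Draw $N\sim\mathrm{Poisson}(1)$ and call Propose $N$ times. Make each returned bundle $b$ a *candidate* with probability $1/|b|$. Test each candidate, and return the product of those that pass.

> **First.** Toss a fair coin. On heads, return the result of a call to Forest. On tails, call Propose and test the bundle $b$ it returns, if any. If $b$ passes, return $b$ times the result of a new call to Forest. In all other cases, fail.

**Lemma 3.** *Forest and First have finite expected running time. There is a constant $\rho>0$ such that, with*

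$$p(F)=e\,\rho^{1+|F|}\,w(F),$$

*Forest returns $F$ with probability $p(F)$, and First returns $F$ with probability $\frac12(1+|F|)\,p(F)$. Moreover, $\sum_F|F|\,p(F)<1/2$.*

*Proof.* Let $Z$ be the total size of the candidates in one call to Forest. Then

$$\mathbb E Z=\mathbb E N\cdot\sum_b\mathbb P(\text{Propose returns }b)\cdot\frac1{|b|}\cdot|b|=\gamma<\frac12 .$$

The call directly makes $Z$ further calls to Forest. The calls therefore form a Galton–Watson tree with mean offspring $\gamma$, and their expected number is $\sum_{h\ge0}\gamma^h<2$. By Lemma 2, each call, given that it is made, does a constant expected amount of work outside its recursive calls. So Forest has finite expected running time. So does First, because the output of Propose has finite mean size. The output of Forest has size at most $Z$, so its mean size is less than $1/2$.

Since Forest terminates almost surely, we may *define*

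$$\theta=\mathbb P(\text{Forest returns the empty forest}),\qquad \rho=\theta/e .$$

Both are positive, because $\theta\ge\mathbb P(N=0)$. A tested bundle $b$ passes with probability $\theta^{|b|}$. So each of the $N$ proposals independently contributes the bundle $b=S^i$ to the output with probability

$$\lambda_b=|S|\,e^{-|b|}\cdot\frac1{|b|}\cdot\theta^{|b|}=\frac{\rho^{|b|}}{i}. \tag{2}$$

By Poisson thinning, the numbers of contributions of the various bundles are independent Poisson$(\lambda_b)$ variables. The output is empty exactly when they all vanish, so $\exp(-\sum_b\lambda_b)=\theta$. The law of Forest, written as a series, is therefore

$$
P:=\sum_F\mathbb P(\text{Forest returns }F)\,F
=\theta\exp\Big(\sum_b\lambda_b\,b\Big)
=\theta\sum_F\rho^{|F|}w(F)\,F .
$$

The last equality is (1) with each $S$ replaced by $\rho^{|S|}S$. Since $\theta=e\rho$, this says $P=\sum_Fp(F)F$.

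First omits the factor $1/|b|$ in (2), so its law is $\frac12\big(1+\sum_b|b|\lambda_b\,b\big)P$. The linear map $F\mapsto|F|F$ is a derivation. Applying it to $P=\theta\exp(\sum_b\lambda_b b)$ gives

$$\sum_F|F|\,p(F)\,F=\Big(\sum_b|b|\lambda_b\,b\Big)P .$$

Hence the law of First is $\sum_F\frac12(1+|F|)\,p(F)\,F$. ∎

## 4. The algorithm and proof of the theorem

Put $q_k=(1+1/k)^k/e$, which is less than $1$.

> **Sample$(n)$.** Repeat the following attempt until it produces an output.
>
> 1. Call First. If it fails, abandon the attempt. Otherwise let $F_1$ be its result, and set $k=1$ and $s=1+|F_1|$.
> 2. While $s<n$: with probability $1-q_k$, abandon the attempt. Otherwise increase $k$ by one, draw $F_k$ by calling Forest, and add $1+|F_k|$ to $s$.
> 3. If $s>n$, abandon the attempt. If $s=n$, draw $\tau$ uniformly from $\mathcal C_k$ and output $\tau[F_1,\dots,F_k]$.

The probability of surviving the first $k-1$ coins of step 2 is the telescoping product

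$$u_k=q_1\cdots q_{k-1}=e^{1-k}\,\frac{k^k}{k!}.$$

### The output is uniform

Fix $\tau\in\mathcal C_k$ and forests $F_1,\dots,F_k$ with $\sum_j(1+|F_j|)=n$. By Lemma 3, one attempt succeeds with exactly these data with probability

$$
\frac{1+|F_1|}{2}\,\prod_{j=1}^kp(F_j)\cdot\frac{u_k}{k^{k-1}}
=\frac{e\rho^n}{2}\cdot k\,(1+|F_1|)\cdot\frac{w(F_1)\cdots w(F_k)}{k!}.
$$

Now fix a tree $T$ with $n$ vertices, and sum over all data with $\tau[F_1,\dots,F_k]=T$. Exchanging the labels $1$ and $j$ in $\tau$, together with the forests $F_1$ and $F_j$, preserves both $T$ and the product of the weights. In the sum we may therefore replace $k(1+|F_1|)$ by $\sum_j(1+|F_j|)=n$. Lemma 1 then gives

$$\mathbb P(\text{one attempt outputs }T)=\frac e2\,n\rho^n. \tag{3}$$

This is positive and does not depend on $T$. So Sample$(n)$ terminates almost surely, and its output is exactly uniform.

### The expected time is linear

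**An attempt succeeds with probability at least $u_n/4$.** With probability $1/2$, the coin in First shows heads. Condition on this event. We may then imagine that an infinite sequence $F_1,F_2,\dots$ of independent forests with law $p$ is drawn in advance, independently of the coins of step 2.

Consider the strictly increasing walk that starts at $0$ and has steps $1+|F_j|$. It misses $n$ only if, for some $m\ge1$, it visits $n-m$ and the next forest has size at least $m$. By Lemma 3, this has probability at most

$$\sum_{m\ge1}\mathbb P(|F_1|\ge m)=\mathbb E|F_1|<\frac12 .$$

If the walk hits $n$, it does so within $n$ steps. Independently, the first $n-1$ coins of step 2 all allow the attempt to continue with probability $u_n$. The attempt thus succeeds with probability at least $\frac12\cdot\frac12\cdot u_n$.

**An attempt requests at most $2nu_n$ forests on average.** It requests $F_k$ only if $k\le n$, and then with probability at most $u_k$. By convexity,

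$$\log(1+1/k)=\int_k^{k+1}\frac{dt}{t}\ge\frac1{k+1/2}.$$

This says that $q_k\ge\sqrt{k/(k+1)}$, so $\sqrt k\,u_k$ is nondecreasing. Hence

$$\sum_{k=1}^nu_k\le\sqrt n\,u_n\sum_{k=1}^n\frac1{\sqrt k}\le2n\,u_n .$$

**Conclusion.** The attempts are independent and identically distributed. By Wald's identity, the expected total number of requests is at most

$$\frac{2nu_n}{u_n/4}=8n .$$

By Lemma 3, each request, given that it is made, costs constant expected time including all its recursive calls. The bookkeeping and the computation of $q_k=\exp(k\log(1+1/k)-1)$ cost $O(1)$ per request. Drawing $\tau$ and attaching the forests is done once and costs $O(n)$. The expected running time is therefore $O(n)$, which proves the theorem. ∎

**Remark.** The proof never needs to identify $\rho$, but it is indeed Otter's constant. Let $a_n$ be the number of trees with $n$ vertices. By (3), an attempt succeeds with probability $\frac e2\,n\,a_n\rho^n$. This is at most $1$ and at least $u_n/4\ge1/(4\sqrt n)$. So $\rho$ is the radius of convergence of $\sum_n a_nz^n$.
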